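\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem*{known}{Theorem}
\newtheorem{theoreme}{Theorem}
\renewcommand{\thetheoreme}{\Alph{theoreme}}
\newtheorem{corollaire}[theoreme]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2(\mathbb{C})}
\newcommand{\Biro}{\mathring{\mathrm{B}}\mathrm{ir}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Birational and topological conjugacy]{Birational and topological conjugacy of plane Cremona transformations}
\author{Claude}
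\date{Autonomous unpublished manuscript}

\begin{abstract}
According to \textsc{Cerveau} and \textsc{D\'eserti}, birational conjugacy between generic quadratic transformations of the plane reduces to linear conjugacy. We treat every degree $d\geq 2$, under an explicit hypothesis on only one of the two transformations. If $\deg f=d$ and $\deg f^4=d^4$, the conjugates of $f$ of degree at most $d$ are the transformations $vu$, where $f=uv$ and $\deg u\,\deg v=d$. The exponent $4$ is optimal in every degree. It follows that generic birational rigidity holds in degree $d$ if and only if $d$ is prime. We then answer negatively the question of \textsc{Cerveau} and \textsc{D\'eserti} on topological rigidity: each irreducible component of the space of transformations of degree $d$ contains a non-empty open set whose elements are all topologically conjugate.
\end{abstract}

\subjclass[2020]{14E07, 14E05, 37F80, 37C20}
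\keywords{\textsc{Cremona} group, conjugacy, algebraic stability, structural stability.}
\maketitle

\section*{Introduction}

The classification of birational transformations of the plane up to conjugacy goes back to the work of \textsc{Bertini} on involutions. For transformations of infinite order it is closely tied to dynamics. A \df{\textsc{Cremona} transformation} is a birational map $f$ from $\PP$ to itself. Its \df{degree} is that of the coprime homogeneous polynomials which define it, and $f$ is \df{algebraically stable} if $\deg f^n=(\deg f)^n$ for all $n\geq1$. We write $\Ind f$ for the set of its indeterminacy points and $\Exc f$ for the union of the curves it contracts. The transformations of degree exactly $d$ form a variety $\Biro_d$, which is irreducible for $d\leq 3$ (\cite{CD}) and reducible for $d\geq4$ (\cite{BCM}).

Two transformations $f$ and $g$ are \df{birationally conjugate} if $g=\varphi f\varphi^{-1}$ for some \textsc{Cremona} transformation $\varphi$, and \df{linearly conjugate} if $\varphi$ can be chosen in $\mathrm{PGL}_3(\mathbb{C})$. They are \df{topologically conjugate} if there is a homeomorphism $\Phi$ of $\PP$ such that $\Phi\times\Phi$ sends the graph of $f$ onto the graph of $g$. In that case $\Phi(\Ind f)=\Ind g$, and $\Phi f=g\Phi$ outside $\Ind f$.

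Let $\Sigma^3$ be the set of quadratic transformations with three indeterminacy points. Our starting point is the following rigidity statement.

\begin{known}[\cite{CD}, Chapter 3]
There is a hypersurface $\mathcal{H}\subset\Sigma^3$ with the following property. Let $f,g\in\Sigma^3\setminus\mathcal{H}$ have no invariant curve, and assume that for each of them the fixed points and indeterminacy points are seven points in general position. If $f$ and $g$ are birationally conjugate, they are linearly conjugate.
\end{known}

The hypersurface $\mathcal{H}$ is not explicit. \textsc{Cerveau} and \textsc{D\'eserti} reach the same conclusion for two quadratic \textsc{H\'enon} maps. In their introduction they ask whether two generic quadratic transformations which are topologically conjugate must be conjugate by a holomorphic or anti-holomorphic automorphism.

In arbitrary degree, the action of the \textsc{Cremona} group on an infinite dimensional hyperbolic space (\cite{Ca,CL}) has led to the following result of \textsc{Blanc} and \textsc{Cantat}.

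\begin{known}[\cite{BCan}]
Let $f$ and $g$ be birationally conjugate transformations of degree at most $d$, whose iterates have exponentially growing degrees. They are conjugate by a transformation of degree at most $(2d)^{57}$.
\end{known}

For polynomial automorphisms of $\mathbb{C}^2$ one knows more. Thanks to the amalgamated product structure, a cyclically reduced word is determined by its polynomial conjugacy class essentially up to cyclic permutation (\textsc{Friedland} and \textsc{Milnor}, \cite{FM}). Birational conjugacies between endomorphisms of $\PP$ are studied in \cite{CX}.

\medskip

We now describe the content of this text. Section \ref{s:def} fixes the notation. In Sections \ref{s:stable} and \ref{s:four} we show that the description by cyclic permutations holds in the \textsc{Cremona} group as soon as the degrees of the first four iterates are maximal.

\begin{theoreme}\label{A}
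Let $f$ be a \textsc{Cremona} transformation of degree $d\geq2$ such that $\deg f^4=d^4$. Let $\varphi$ be a \textsc{Cremona} transformation such that $g=\varphi f\varphi^{-1}$ has degree at most $d$. Then $\deg g=d$, and there exist \textsc{Cremona} transformations $u$, $v$ and an integer $k$ such that
\begin{align*}
&f=uv, && g=vu, && \deg u\,\deg v=d, && \varphi=vf^k.
\end{align*}
For each $d\geq2$, the statement becomes false if one only assumes $\deg f^3=d^3$.
\end{theoreme}

Nothing is required of fixed points or invariant curves, base points may be infinitely near, and $g$ is not assumed generic. Section \ref{s:ex} contains the examples for the last assertion, and the proof of the following consequence.

\begin{corollaire}\label{B}
Let $d$ be prime. The condition $\deg f^4=d^4$ defines a dense \textsc{Zariski} open subset of $\Biro_d$. If $f$ satisfies it, every transformation of degree at most $d$ which is birationally conjugate to $f$ is linearly conjugate to $f$.

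If $d$ is composite, every dense \textsc{Zariski} open subset of $\Biro_d$ contains two transformations which are birationally conjugate and not linearly conjugate.
\end{corollaire}

Thus for $d=2$ all the hypotheses of \cite{CD} can be replaced by $\deg f^4=16$. In Section \ref{s:top} we turn to topological conjugacy.

\begin{theoreme}\label{C}
Let $d\geq2$. Each irreducible component of $\Biro_d$ contains a non-empty subset $U$, open for the ordinary topology, whose elements are algebraically stable and pairwise topologically conjugate.
\end{theoreme}

These components have dimension at least $14$, while $\mathrm{PGL}_3(\mathbb{C})$ has dimension $8$. The question of \textsc{Cerveau} and \textsc{D\'eserti} therefore has a negative answer, whether ``generic'' is understood in the sense of \textsc{Zariski}, of \textsc{Baire} or of \textsc{Lebesgue} (Corollary \ref{negative}).

The elements of $U$ have a sink, a source and a horseshoe, and are separating in the sense of \textsc{Diller} (\cite{Di}). We use the invariant plane fields introduced by \textsc{Robbin} and \textsc{Robinson} for diffeomorphisms of compact manifolds (\cite{Rob,Robi}), together with the classical device of integrating a vector field along a path of parameters. \textsc{Buzzard} and \textsc{Jenkins} have proved structural stability on $\mathbb{C}^2$ for hyperbolic polynomial automorphisms (\cite{BJ}). In our situation the conjugacy must also respect the infinitely many curves contracted by the iterates.

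\section{Some definitions and notation}\label{s:def}

\subsection{Homaloidal classes}
We refer to \cite[\S\S4--5]{BCan} for the following construction. Let $\mathcal{B}$ be the set of proper and infinitely near points of $\PP$. The \df{\textsc{Picard}-\textsc{Manin} lattice} $\mathcal{Z}$ has an orthogonal basis formed by the class $H$ of a line and the classes $e_x$, $x\in\mathcal{B}$, with $H^2=1$ and $e_x^2=-1$. Let $W$ be the group of isometries generated by all permutations of $\mathcal{B}$ and by the reflection in a class $H-e_x-e_y-e_z$. The \textsc{Cremona} group acts on $\mathcal{Z}$ by a morphism $f\mapsto f_*$ with values in $W$. One has $f_*^{-1}H=(\deg f)H-\sum m_pe_p$, where the $m_p$ are the multiplicities of the base points of $f$.

The elements of $W\cdot H$ are called \df{homaloidal classes}, and those of $W\cdot e_x$ \df{exceptional classes}. The coefficients of a homaloidal class $L=hH-\sum\mu_xe_x$ are the degree and the multiplicities of some \textsc{Cremona} transformation (\cite[Proposition 2.4]{BCal}). Hence $h\geq1$ and
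\begin{equation}\label{noether}
\mu_x\geq0,\qquad \mu_x+\mu_y\leq h\quad(x\neq y),\qquad \sum\mu_x=3h-3,\qquad\sum\mu_x^2=h^2-1.
\end{equation}
The \df{support} of $L$ is $\supp L=\{x\mid\mu_x>0\}$. By \eqref{noether} and the action of $W$, a homaloidal class has positive product with any homaloidal class, and non-negative product with any exceptional class.

In particular the exceptional classes orthogonal to $H$ are the $e_x$. So for any homaloidal class $L$, the set $\mathcal{E}(L)$ of exceptional classes orthogonal to $L$ forms with $L$ an orthogonal basis of $\mathcal{Z}$, and
\begin{equation}\label{basis}
C\cdot C'=(C\cdot L)(C'\cdot L)-\sum_{E\in\mathcal{E}(L)}(C\cdot E)(C'\cdot E).
\end{equation}
If $C$ and $C'$ are homaloidal, then $C\cdot C'\leq(C\cdot L)(C'\cdot L)$, with equality if and only if each $E\in\mathcal{E}(L)$ is orthogonal to $C$ or to $C'$.

Let $C\neq0$ satisfy $C^2\geq0$. By the \textsc{Cauchy}-\textsc{Schwarz} inequality, its products with homaloidal classes are non-zero and all of the same sign. It follows that two distinct exceptional classes $E$, $E'$ satisfy $E\cdot E'\geq0$. Indeed otherwise $(E-E')^2\geq0$, while $(E-E')\cdot L\leq0\leq(E-E')\cdot L'$ for homaloidal classes $L\perp E$ and $L'\perp E'$.

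\begin{defi}
A factorisation $f=uv$ is \df{reduced} if $\deg f=\deg u\,\deg v$. The transformation $f$ is \df{indecomposable} if in each reduced factorisation one of the two factors is linear.
\end{defi}

\begin{rem}\label{reduced}
By \eqref{basis}, $f=uv$ is reduced if and only if $u$ and $v^{-1}$ have no common base point. The base points of $f$ are then those of $v$, with multiplicities multiplied by $\deg u$, and the images by $v^{-1}$ of those of $u$, with unchanged multiplicities. In particular a \textsc{de Jonqui\`eres} transformation, {\it i.e.} one of type $(d;d-1,1^{2d-2})$, is indecomposable.
\end{rem}

\subsection{Chains}
Let $F\in W$ have degree $d=FH\cdot H\geq2$. We write
\[
F^{-1}H=dH-\sum_{p\in P}m_pe_p,\qquad FH=dH-\sum_{q\in Q}m'_qe_q,
\]
where $P$ and $Q$ are the supports. If $x\notin P$, the class $Fe_x$ is orthogonal to $H$ and to $FH$. It is thus of the form $e_{Fx}$, and $x\mapsto Fx$ is a bijection from $\mathcal{B}\setminus P$ onto $\mathcal{B}\setminus Q$.

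\begin{defi}
A \df{chain} of length $k\geq1$ is a sequence $x_1,\ldots,x_k$ with $x_1\in Q$ and $x_k\in P$, such that $x_i\notin P$ and $x_{i+1}=Fx_i$ for $i<k$.
\end{defi}

If no chain has length less than $k$, an induction gives
\begin{equation}\label{iterate}
F^kH=d^kH-\sum_{i=0}^{k-1}\sum_{q\in Q}d^{k-1-i}m'_q\,e_{F^iq},
\end{equation}
and the points $F^iq$ are distinct. If moreover there is a chain of length $k$, then $F^{k+1}H\cdot H=F^kH\cdot F^{-1}H<d^{k+1}$. We recover the usual criterion (\cite{DF}): \emph{$F^k$ has degree $d^k$ if and only if every chain has length at least $k$.}

To a homaloidal class $L=hH-\sum\mu_xe_x$ we attach the integers
\[
D=FL\cdot L,\qquad h_+=FL\cdot H,\qquad h_-=F^{-1}L\cdot H.
\]
When $F=f_*$ and $L=\varphi_*^{-1}H$, one has
\begin{equation}\label{dictionary}
D=\deg(\varphi f\varphi^{-1}),\quad h=\deg\varphi,\quad h_+=\deg(f\varphi^{-1}),\quad h_-=\deg(\varphi f).
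\end{equation}
We call $L$ \df{admissible} for $F$ if $D\leq d$ and $h\leq\min(h_+,h_-)$. Replacing $F$ by $F^{-1}$ exchanges $P$ with $Q$ and $h_+$ with $h_-$, and preserves admissibility.

\section{Birational conjugacy: the algebraically stable case}\label{s:stable}

In this section $F\in W$ has degree $d\geq2$ and has no chain. The sets
\[
\Gamma^+=\bigcup_{i\geq0}F^iQ,\qquad\Gamma^-=\bigcup_{i\geq0}F^{-i}P
\]
are then infinite and disjoint. Consider the linear forms $\lambda^\pm(C)=\lim d^{-k}\,C\cdot F^{\pm k}H$, which correspond to the endpoints of the axis of $F$ (see \cite{Ca,CL}). By \eqref{iterate},
\[
\lambda^+\Big(cH-\sum\gamma_xe_x\Big)=c-\sum\gamma_x\theta_x,
\]
where $\theta_{F^iq}=d^{-i-1}m'_q$ and $\theta_x=0$ outside $\Gamma^+$. One has $\sum\theta_x^2=1$. Since $\theta$ has infinite support, the \textsc{Cauchy}-\textsc{Schwarz} inequality between $\theta$ and a non-zero finitely supported $\gamma$ is strict. The same holds for $\lambda^-$, so
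\begin{equation}\label{positive}
\lambda^\pm(e_x)>0\iff x\in\Gamma^\pm,\qquad\qquad\lambda^\pm(C)>0\ \text{ if }C^2\geq0\text{ and }C\cdot H>0.
\end{equation}

\begin{lem}\label{side}
Let $L$ be a homaloidal class with $FL\cdot L\leq d$. Then $FL\cdot L=d$, and $\supp L$ is contained in $\Gamma^+$ or in $\Gamma^-$.
\end{lem}

\begin{proof}
By \eqref{basis} we have $F^kL\cdot L\leq d^k$ for $k\geq1$, and also
\[
d^{jk}=F^{jk}H\cdot H\leq h^2\,(F^kL\cdot L)^j\qquad\text{for all }j\geq1.
\]
Thus $F^kL\cdot L=d^k$. Consequently $F^jL\cdot F^{-k}L=(F^jL\cdot L)(F^{-k}L\cdot L)$ for all $j,k\geq0$.

Let $E\in\mathcal{E}(L)$. By \eqref{basis}, either $E$ is orthogonal to all the $F^jL$, $j\geq0$, or it is orthogonal to all the $F^{-k}L$, $k\geq0$. In the first case $E\cdot F^jH$ is a multiplicity of $F^jH$ in the basis attached to $F^jL$. It is therefore at most $F^jH\cdot F^jL=h$, and $\lambda^+(E)=0$. In the second case $\lambda^-(E)=0$.

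Now let $x$, $y$ be two points of $\supp L$, possibly equal. From
\[
0\geq e_x\cdot e_y=\mu_x\mu_y-\sum_{E\in\mathcal{E}(L)}(e_x\cdot E)(e_y\cdot E)
\]
we get $E\in\mathcal{E}(L)$ with $e_x\cdot E\geq1$ and $e_y\cdot E\geq1$. The classes $e_x+E$ and $e_y+E$ have non-negative square, and have positive product with $L$, hence with $H$. Choose the sign such that $\lambda^\pm(E)=0$. By \eqref{positive}, both $x$ and $y$ belong to $\Gamma^\pm$. As $\Gamma^+$ and $\Gamma^-$ are disjoint, the lemma follows.
\end{proof}

\begin{pro}\label{stable}
If $F$ has no chain and $L$ is admissible, then $D=d$, and $d=hh_+$ or $d=hh_-$.
\end{pro}

\begin{proof}
By Lemma \ref{side} we have $D=d$, and up to replacing $F$ by $F^{-1}$ we have $\supp L\subset\Gamma^-$. The lemma applies to $FL$ as well. If $\supp FL$ were contained in $\Gamma^-$, it would be disjoint from $Q$, and we would get $h=FL\cdot FH=dh_+>h$. So $\supp FL\subset\Gamma^+$. The supports of $L$ and $FL$ are then disjoint, and $d=FL\cdot L=hh_+$.
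\end{proof}

\section{Birational conjugacy: transformations whose fourth iterate has maximal degree}\label{s:four}

The following statement will allow us to reduce to the previous section.

\begin{pro}\label{nochain}
Let $F\in W$ have degree $d\geq2$, and assume that all its chains have length at least $4$. If $L$ is admissible, no chain is contained in $\supp L$.
\end{pro}

The proof occupies \S\S\ref{ss:ineq}--\ref{ss:small}. We argue by contradiction and assume that $\supp L$ contains a chain. Then $\supp L$ meets $P$, meets $Q$, and has at least two points outside $P\cup Q$. Since it has at least four points, $h\geq3$.

\subsection{An inequality}\label{ss:ineq}
Set $n=d-1$ and
\[
\delta=h_+-h=nh-\sum_{p\in P}m_p\mu_p,\qquad\delta'=h_--h=nh-\sum_{q\in Q}m'_q\mu_q.
\]
These are non-negative integers. Set also
\[
\Psi=\frac{\delta^2+2d\delta\delta'+\delta'^2}{d^2-1},\qquad s=\sum_{x\notin P}(\mu_x-\mu_{Fx})^2.
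\]
The class $w=FL-L$ satisfies $w^2=2-2D$, $w\cdot H=\delta$ and $w\cdot FH=-\delta'$. Its orthogonal projection to the plane spanned by $H$ and $FH$ therefore has square $-\Psi$. The orthogonal complement of this plane is negative definite and contains the $e_{Fx}$, $x\notin P$. As $w\cdot e_{Fx}=\mu_x-\mu_{Fx}$, we obtain $\Psi+s\leq2D-2$, whence
\begin{equation}\label{main}
\Psi+s\leq2d-2.
\end{equation}

Since there is no chain of length $1$, $2$ or $3$, the four sets $Q$, $FQ$, $F^{-1}P$, $P$ are well defined and pairwise disjoint. Putting $\iota(q)=Fq$ for $q\in Q$ and $\iota(p)=F^{-1}p$ for $p\in P$, we get an injection $\iota$ of $P\cup Q$ into its complement, and
\begin{equation}\label{iota}
s\geq\sum_{x\in P\cup Q}(\mu_x-\mu_{\iota(x)})^2.
\end{equation}

\subsection{The quadratic case}
If $d=2$ the $m_p$ and $m'_q$ are equal to $1$. Put $\Delta=\delta+\delta'$. The sum of the $\mu_x$ over $P\cup Q$ is $2h-\Delta$, and by \eqref{noether} their sum over the complement is $h-3+\Delta$. The square of an integer is at least that integer, so \eqref{iota} gives $s\geq h+3-2\Delta$. Moreover $\Psi\geq\Delta^2/3$. Then \eqref{main} yields
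\[
2\geq h+\frac{(\Delta-3)^2}{3},
\]
which contradicts $h\geq3$.

\subsection{The case $d\geq3$, $h\geq5$}
Put $R=\sum_{x\notin P\cup Q}\mu_x^2$. We have $R\geq2$ and $\sum_{x\in P\cup Q}\mu_x^2=h^2-1-R$. By the \textsc{Cauchy}-\textsc{Schwarz} inequality on $P$ and on $Q$,
\[
T:=h^2-\frac{(nh-\delta)^2+(nh-\delta')^2}{d^2-1}\geq1+R.
\]
Let $c=2(d-2)/3$. Expanding both sides, one checks the identity
\[
(d^2-1)\Big[\Psi-c\Big(T-\frac{h^2}{2d-1}\Big)\Big]=\frac{2(d+1)}{3}\,\delta\delta'+\frac{\big((2d-1)(\delta+\delta')-2(d-1)(d-2)h\big)^2}{3(2d-1)}.
\]
Hence $\Psi\geq c\big(1+R-h^2/(2d-1)\big)$.

For $0<\alpha<1$ and $\beta=\alpha/(1-\alpha)$, one has $(a-b)^2\geq\alpha a^2-\beta b^2$ for all real $a$, $b$. So \eqref{iota} gives $s\geq\alpha(h^2-1-R)-\beta R$. Assume that $\alpha+\beta\leq c$. Inserting the two lower bounds in \eqref{main} and using $R\geq2$, we find
\[
\Big(\alpha-\frac{c}{2d-1}\Big)h^2\leq2+3\alpha+2\beta.
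\]
We choose $\alpha$ as follows; in each row $\alpha+\beta\leq c$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
d&\alpha&\beta&\alpha-c/(2d-1)&2+3\alpha+2\beta\\ \hline
3&5/18&5/13&13/90&281/78\\
4,\ 5&3/7&3/4&\geq13/63&67/14\\
\geq6&2/3&2&>1/3&8\\ \hline
\end{array}
\]
We obtain respectively $h^2\leq4215/169$, $h^2\leq603/26$ and $h^2<24$. In all cases $h^2<25$, a contradiction.

\subsection{The case $d\geq3$, $h\in\{3,4\}$}\label{ss:small}
Here $n\geq2$, and \eqref{main} can be written
\begin{equation}\label{main2}
\delta\delta'+\frac{(\delta-\delta')^2}{2n+4}+\frac{ns}{2}\leq n^2.
\end{equation}
In particular $\delta\delta'\leq n^2$, with equality only if $\delta=\delta'=n$. Therefore
\begin{equation}\label{star}
\text{one cannot have both }\delta\geq n-1\text{ and }\delta'\geq2n.
\end{equation}
By \eqref{noether} each $m_p$ is at most $n$, a sum of two of them is at most $n+1$, and so a sum of three is at most $3(n+1)/2$. A sum of four has square at most $4(d^2-1)$, so is at most $2n+1$. The same bounds hold for the $m'_q$. We denote by $\mu_P$ and $\mu_Q$ the lists of non-zero multiplicities of $L$ on $P$ and on $Q$. Both are non-empty. By \eqref{noether} there are three possible types for $L$.

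\medskip
\textbf{\textit{i.}} \emph{$L$ has type $(3;2,1^4)$.} At most three points of the support lie in $P\cup Q$, so by symmetry we may assume that $Q$ contains exactly one. If $\mu_Q=(1)$, then $\delta'\geq2n$ and $\delta\geq3n-(2n+1)=n-1$, contrary to \eqref{star}. If $\mu_Q=(2)$, then $\delta'\geq n$ and $\delta\geq2n-1$, so $\delta\delta'>n^2$.

\medskip
\textbf{\textit{ii.}} \emph{$L$ has type $(4;3,1^6)$.} At most five points of the support lie in $P\cup Q$, and at most four in each of $P$, $Q$. By symmetry the triple point is not in $Q$, so $\delta'\geq2n-1$. It must then be in $P$, for otherwise $\delta\delta'\geq(2n-1)^2>n^2$. Thus $\mu_P=(3,1^j)$ with $j\leq3$, and
\[
\delta\geq4n-(3-j)n-j(n+1)=n-j.
\]
By \eqref{iota} we have $s\geq4$. Since $\delta'>0$, inequality \eqref{main2} excludes $n=2$, so $n\geq3$. If $j\leq2$, the left side of \eqref{main2} is at least
\[
(n-2)(2n-1)+2n=n^2+(n-1)(n-2)>n^2.
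\]
If $j=3$, five points of the support lie in $P\cup Q$, and $\iota$ sends at least three of them outside the support. So $s\geq7$, and the left side of \eqref{main2} is at least
\[
(n-3)(2n-1)+\tfrac72n=n^2+(n-2)\big(n-\tfrac32\big)>n^2.
\]

\textbf{\textit{iii.}} \emph{$L$ has type $(4;2^3,1^3)$.} At most four points of the support lie in $P\cup Q$. If $P$ and $Q$ each contain two, one of these four points is simple, and $\delta\delta'\geq(2n-2)(2n-1)>n^2$. So we may assume that $Q$ contains exactly one, and then $\delta'\geq2n$.

If $\mu_P\neq(2,2,2)$, then $\sum m_p\mu_p\leq5(n+1)/2$. The integer $\delta$ is thus at least $(3n-5)/2$, hence at least $n-1$, contrary to \eqref{star}. If $\mu_P=(2,2,2)$, then $\mu_Q=(1)$, $\delta'\geq3n$, $\delta\geq n-3$, and $s\geq1+1+4=6$. Therefore
\[
\delta\delta'+\frac{ns}2\geq3n\max(1,n-2)\geq n^2.
\]
Equality throughout forces $n=3$ and $\delta=0\neq\delta'$. So \eqref{main2} fails in all cases, and Proposition \ref{nochain} is proved.\qed

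\subsection{Cutting the chains}

\begin{proof}[Proof of the first assertion of Theorem \ref{A}]
Put $F=f_*$ and $L=\varphi_*^{-1}H$. Replacing $\varphi$ by $\varphi f^{-k}$ leaves $g$ unchanged and replaces $L$ by $F^kL$. We choose $k$ so that the positive integer $F^kL\cdot H$ is minimal, and may thus assume that $L$ is admissible.

Consider the finite oriented graph with vertex set $P\cup Q\cup\supp L$, with an arrow $x\to Fx$ whenever $x\notin P$ and both $x$ and $Fx$ are in $\supp L$. Its components are cycles and paths, a path being possibly a single vertex. No arrow starts in $P$ or ends in $Q$. As $P\cap Q=\emptyset$, Proposition \ref{nochain} shows that no path goes from $Q$ to $P$.

Using new points of $\mathcal{B}$, extend each path to infinity in the forward direction unless it ends in $P$, and in the backward direction unless it starts in $Q$. Fix all the remaining points of $\mathcal{B}$. We obtain a bijection $\tau\colon\mathcal{B}\setminus P\to\mathcal{B}\setminus Q$, no orbit of which goes from $Q$ to $P$.

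Let $\pi$ be the permutation of $\mathcal{B}$ which fixes $Q$ pointwise and sends $Fx$ to $\tau(x)$, and let $\widetilde F=\pi F\in W$. The classes $FH$ and $Fe_p$, $p\in P$, are combinations of $H$ and the $e_q$, $q\in Q$, so $\pi$ fixes them. Hence $\widetilde F^{\pm1}H=F^{\pm1}H$, the integers $d$, $h_+$, $h_-$ are the same for $\widetilde F$ as for $F$, and $\widetilde F$ has no chain. Moreover
\[
FL\cdot L-\widetilde FL\cdot L=\sum_{x\notin P}\mu_x\mu_{\tau(x)}-\sum_{x\notin P}\mu_x\mu_{Fx}\geq0,
\]
because $\tau(x)=Fx$ whenever $\mu_x\mu_{Fx}\neq0$. So $L$ is admissible for $\widetilde F$. Proposition \ref{stable} gives $d=\widetilde FL\cdot L\leq\deg g$, hence $\deg g=d$, and it gives $d=hh_+$ or $d=hh_-$. In view of \eqref{dictionary}, we take $(u,v)=(f\varphi^{-1},\varphi)$ in the first case and $(u,v)=(\varphi^{-1},\varphi f)$ in the second.
\end{proof}

\section{Consequences and examples}\label{s:ex}

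We shall use the following description (\cite[Theorem 1]{BCM}, see also \cite[\S3.2]{BCal}). For $d\geq2$, the irreducible components of $\Biro_d$ correspond bijectively to the types $(d;m_1,\ldots,m_r)$ of \textsc{Cremona} transformations. The component of a given type has dimension $8+2r$. Its general element $f$ has that type, the base points of $f$ are general points of the plane, and the base points of $f^{-1}$ are proper.

\subsection{Prime and composite degrees}

\begin{cor}\label{finite}
Let $f$ have degree $d\geq2$, with $\deg f^4=d^4$. The conjugates of $f$ of degree at most $d$ form finitely many linear conjugacy classes. If $f$ is indecomposable they form a single one, and $\deg(\varphi f\varphi^{-1})\leq d$ if and only if $\varphi=Af^k$ with $A$ linear and $k\in\mathbb{Z}$.
\end{cor}

\begin{proof}
In a reduced factorisation $f=uv$, Remark \ref{reduced} leaves finitely many possibilities for $v_*^{-1}H$, and this class determines $v$ up to left composition by a linear map. If $f$ is indecomposable, then $v$ is linear, or $v=u^{-1}f$ with $u$ linear. We conclude by Theorem \ref{A}.
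\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The condition $\deg f^4=d^4$ says that three polynomials have no common factor, so it is \textsc{Zariski} open. It is satisfied somewhere on each component by Theorem \ref{C}, whose proof is independent of this section. A transformation of prime degree is indecomposable, and the first assertion follows from Corollary \ref{finite}.

Let $d=ab$ with $a,b\geq2$. Let $u$, $v$ be general \textsc{de Jonqui\`eres} transformations of degrees $a$, $b$. Then $f=uv$ has type
\[
\big(ab;\,a(b-1),\,a^{2b-2},\,a-1,\,1^{2a-2}\big).
\]
Conversely, given a general $f$ of this type, there is a \textsc{de Jonqui\`eres} transformation $v$ of degree $b$ based at its first $2b-1$ base points, and $fv^{-1}$ has type $(a;a-1,1^{2a-2})$. So $(u,v)\mapsto uv$ dominates a component of $\Biro_d$, of dimension $4a+4b+4$. The same is true of $(u,v)\mapsto vu$. For general $(u,v)$, the birationally conjugate transformations $uv$ and $vu$ therefore both lie in a given dense open subset of $\Biro_d$.

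Assume that $vu=AfA^{-1}$ with $A$ linear. Replacing $(u,v)$ by $(uA,A^{-1}v)$ we get $f=uv=vu$. Comparing the largest multiplicities gives $a(b-1)=b(a-1)$, so $a=b$. By Remark \ref{reduced}, the base points of $f$ of multiplicity at least $a$ determine $v_*^{-1}H$, and they determine $u_*^{-1}H$ in the same way. Hence $B=uv^{-1}$ is linear. It commutes with $f$, so it permutes at least six general points, and $B=\mathrm{id}$. Then $f=v^2$ belongs to a family of dimension at most $4a+6<8a+4$, which is impossible for general $f$.
\end{proof}

\begin{rem}
In the arXiv text of \cite{CD}, the argument in degree $2$ compares multipliers at fixed points. The multipliers at three fixed points leave two candidates, which are separated by a numerical computation of the trace at the fourth. However the two relations of \textsc{Guillot} recalled there determine this trace: in the example considered it equals $11/3$ for both candidates. Our proof does not rely on that argument.
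\end{rem}

\subsection{Three iterates are not enough}
The next proposition completes the proof of Theorem \ref{A}, since \textsc{de Jonqui\`eres} transformations are indecomposable.

\begin{pro}
For each $d\geq2$ there exist \textsc{de Jonqui\`eres} transformations $f$ and $g$ of degree $d$, with $\deg f^3=d^3$, which are birationally conjugate and not linearly conjugate.
\end{pro}

\begin{proof}
Let $j$ be a general \textsc{de Jonqui\`eres} transformation of degree $d$. It has a base point $p$ of multiplicity $d-1$ and a set $P'$ of $2d-2$ simple base points. It sends the pencil of lines through $p$ to the pencil through a point $q_0$. Choose general points $q$ and $z$. After composing $j$ on the left with a linear map, we have $q_0=q$, $j(q)=z$ and $j(z)=p$.

Take $q$, $z$, $p$ as vertices of the coordinate triangle. We identify the complement $\mathbb{T}$ of this triangle with the group of diagonal automorphisms. The set $P'$ and the set $Q'$ of base points of $j^{-1}$ other than $q$ are contained in $\mathbb{T}$. For $t\in\mathbb{T}$ put $f=tj$. Then $P=\{p\}\cup P'$, $Q=\{q\}\cup tQ'$, and $(q,z,p)$ is a chain.

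Let $a\in Q'$. The condition that $ta$, $f(ta)$, $f^2(ta)$ are not in $\Ind f$ is \textsc{Zariski} open in $t$. The line contracted by $j$ onto $a$ joins $p$ to a point of $P'$, so it meets $\mathbb{T}$. If $ta$ is a general point of this line, then $f(ta)=ta$ and the condition holds. So for general $t$ the only chain of length at most $3$ is $(q,z,p)$. In particular $\deg f^3=d^3$.

Let $\sigma$ be the standard quadratic involution, which is the inversion of $\mathbb{T}$, and let $g=\sigma f\sigma$. The class $\beta=H-e_q-e_z-e_p$ is fixed by $f_*$, because $f_*(H-e_p)=H-e_q$, $f_*e_q=e_z$ and $f_*e_z=e_p$. On the other hand $\sigma_*$ adds $\beta$ to each of $H$, $e_q$, $e_z$, $e_p$, and $\sigma_*\beta=-\beta$. It follows that
\[
g_*H=dH-(d-1)e_q-\sum_{x\in tQ'}e_{\sigma(x)},\qquad g_*^{-1}H=dH-(d-1)e_p-\sum_{x\in P'}e_{\sigma(x)},
\]
and that $(q,z,p)$ is a chain of $g$.

Assume that $f=BgB^{-1}$ with $B$ linear. Then $B$ sends this chain to a chain of length $3$ of $f$, so $B\in\mathbb{T}$. Moreover $B\sigma(P')=P'$ and $B\sigma(tQ')=tQ'$. Taking products in $\mathbb{T}$ we get
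\[
\Big(\prod_{x\in P'}x\Big)^2=B^{2d-2}=t^{4d-4}\Big(\prod_{x\in Q'}x\Big)^2,
\]
which fails for general $t$.
\end{proof}

\section{Topological conjugacy}\label{s:top}

Fix an irreducible component $\mathscr{C}$ of $\Biro_d$, $d\geq2$. For general $g\in\mathscr{C}$, the blow-up $X_g$ of $\Ind g$ is identified by $g$ with the blow-up of $\Ind g^{-1}$. It therefore carries two systems of disjoint exceptional curves, with no curve in common.

We choose a smooth dense \textsc{Zariski} open subset $\mathscr{U}\subset\mathscr{C}$ over which the surfaces $X_g$ and these curves form smooth families, and over which the number of intersection points of the two systems is constant. The orders of contact at these points are then locally constant. Replacing $\mathscr{U}$ by the union of its translates, we may assume that it is invariant under left and right composition by linear maps.

\subsection{A sink, a source and a horseshoe}
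For $i=0,2$ let $V_i$ be the closed bidisc where $|x_i|=\max(|x_0|,|x_1|,|x_2|)$. In the affine coordinates $x=x_2/x_1$, $y=x_0/x_1$ put
\[
N=\{|x|<1,\ |y|<1\}=\PP\setminus(V_0\cup V_2),\qquad V=\{|x|\leq2,\ |y|\leq2\}.
\]

\begin{lem}\label{family}
There are an open subset $U$ of $\mathscr{U}$ and an element $f_0\in U$ such that each element of $U$ is the member $f_1$ of a holomorphic family $(f_t)_{|t|\leq2}$ in $\mathscr{U}$, starting at $f_0$, with the following properties.
\begin{enumerate}
\item[(i)] $V_2\cap\Exc f_t=\emptyset$ and $f_t(V_2)\cup\Ind f_t^{-1}\subset(\inte V_2)\setminus V$. Likewise $V_0\cap\Exc f_t^{-1}=\emptyset$ and $f_t^{-1}(V_0)\cup\Ind f_t\subset(\inte V_0)\setminus V$.
\item[(ii)] The part of the graph of $f_t\colon(x,y)\mapsto(x',y')$ contained in $V\times V$ is the disjoint union of $d$ pieces
\[
x=a_i(x',y,t),\qquad y'=b_i(x',y,t),\qquad|x'|,|y|\leq2.
\]
\item[(iii)] $V\cap\Exc f_t$ is a disjoint union of graphs $x=c_j(y,t)$, and $V\cap\Exc f_t^{-1}$ is a disjoint union of graphs $y=c'_j(x,t)$.
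\end{enumerate}
The functions $a_i$, $b_i$, $c_j$, $c'_j$ are holomorphic. They and their first partial derivatives are bounded by $1/10$.
\end{lem}

The pieces in (ii) are crossed mappings in the sense of \cite{HO}.

\begin{proof}
Let $o_0=(1:0:0)$, $o_2=(0:0:1)$, $\ell^u=\{x_0=0\}\ni o_2$ and $\ell^s=\{x_2=0\}\ni o_0$. Composing an element of $\mathscr{U}$ on both sides with general linear maps, we find $g_0\in\mathscr{U}$ such that:
\begin{itemize}
\item $\ell^u$ meets $\Exc g_0$ transversally, away from $o_2$ and $\Ind g_0$;
\item $\ell^s$ meets $\Exc g_0^{-1}$ transversally, away from $o_0$ and $\Ind g_0^{-1}$;
\item $g_0(o_2)\notin\ell^s$ and $g_0^{-1}(o_0)\notin\ell^u$;
\item $g_0(\ell^u)$ meets $\ell^s$ transversally at $d$ points, outside $\Exc g_0^{-1}$.
\end{itemize}
Let $g$ vary in a small ball centred at $g_0$, in a chart of $\mathscr{U}$. For small $\varepsilon>0$ put
\[
A=(\varepsilon x_0:x_1:x_2/\varepsilon),\qquad f=AgA,
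\]
so that $A(x,y)=(x/\varepsilon,\varepsilon y)$. All the limits below are taken as $\varepsilon\to0$, and are uniform in $g$.

The map $A$ tends to $o_2$ uniformly on compact subsets of $\PP\setminus\ell^s$. Hence $A(V_2)$ shrinks to $o_2$ and avoids $\Exc g$. The sets $f(V_2)$ and $\Ind f^{-1}=A(\Ind g^{-1})$ also shrink to $o_2$. The same argument applies to $f^{-1}$, and (i) follows.

The sets $A(V)$ and $A^{-1}(V)$ lie in arbitrarily small neighbourhoods of $\ell^u$ and $\ell^s$. If $(z,z')\in V\times V$ is on the graph of $f$, then $(Az,A^{-1}z')$ is thus close to one of the $d$ points where the graph of $g$ meets $\ell^u\times\ell^s$. By transversality, near such a point the graph of $g$ has equations $x=\alpha_i(x',y)$, $y'=\beta_i(x',y)$, where $\alpha_i$, $\beta_i$ are holomorphic near $(0,0)$. This gives (ii) with
\[
a_i=\varepsilon\alpha_i(\varepsilon x',\varepsilon y),\qquad b_i=\varepsilon\beta_i(\varepsilon x',\varepsilon y).
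\]
Similarly $\Exc g$ is, near $\ell^u$, a disjoint union of graphs $x=\gamma_j(y)$, and $c_j=\varepsilon\gamma_j(\varepsilon y)$. The $c'_j$ are obtained in the same way.

The functions $\alpha_i$, $\beta_i$, $\gamma_j$ depend holomorphically on $g$. For $g_1$ in the concentric ball three times smaller, let $g_t=g_0+t(g_1-g_0)$ in the chart, and $f_t=Ag_tA$. The functions of the statement and their derivatives are $O(\varepsilon)$. We fix $\varepsilon$ small enough and take for $U$ the set of all the $Ag_1A$.
\end{proof}

By (i), the forward orbit of $\Ind f_t^{-1}$ stays in $\inte V_2$ and never meets $\Ind f_t$. So there is no chain, and the elements of $U$ are algebraically stable. It remains to prove that $f_0$ and $f_1$ are topologically conjugate.

\subsection{Blowing up the orbits of the indeterminacy points}
By (i), $f_t$ embeds $V_2$ in its interior. By the \textsc{Schwarz} lemma the sets $f_t^k(V_2)$ shrink to a fixed point $\omega_t^+$. As $f_t(V_2)$ does not meet $\Ind f_t^{-1}$, the points $f_t^k(q)$, for $k\geq0$ and $q\in\Ind f_t^{-1}$, are pairwise distinct, and they tend to $\omega_t^+$. In the same way the points $f_t^{-k}(p)$, $p\in\Ind f_t$, are distinct and tend to a fixed point $\omega_t^-\in V_0$.

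Let $M_t$ be the blow-up of $\PP\setminus\{\omega_t^+,\omega_t^-\}$ at all these points. The isomorphism induced by $f_t$, from the blow-up of $\Ind f_t$ to that of $\Ind f_t^{-1}$, matches the remaining centres bijectively. So $f_t$ lifts to an automorphism of $M_t$.

Let $\mathcal{M}$ be the union of the $M_t$ for $t\in[0,1]$. It is a smooth manifold with boundary, and the lifts define a diffeomorphism of $\mathcal{M}$, denoted by $F$ in this section. We still write $V_0$, $V_2$, $N$, $V$ for the preimages of these sets in $\mathcal{M}$. No centre lies in $V$, so $(x,y,t)$ are coordinates on $V$.

Let $E_p$ and $E_q$ be the submanifolds of $\mathcal{M}$ swept out by the exceptional curves over $p\in\Ind f_t$ and $q\in\Ind f_t^{-1}$. We call \df{tubes} the submanifolds $F^k(E_p)$ and $F^k(E_q)$, $k\in\mathbb{Z}$. The $F^k(E_p)$ are pairwise disjoint, and so are the $F^k(E_q)$. Note that $F^{-1}(E_q)$ lies over $\Exc f_t$, and $F(E_p)$ over $\Exc f_t^{-1}$.

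Let $\mathcal{O}$ be the union of the orbits which meet $N$, and $\mathcal{W}$ the union of those which meet both $V_0$ and $V_2$. These are open invariant sets. We record four facts.

\begin{itemize}
\item[(a)] Since $F(V_2)\subset V_2$ and $F^{-1}(V_0)\subset V_0$, the times at which an orbit lies in $N$ form an interval.

\item[(b)] No orbit stays in $V_2$ for all negative times, or in $V_0$ for all positive times. Hence $\mathcal{M}=\mathcal{O}\cup\mathcal{W}$, and every orbit meets the compact set
\[
\mathcal{K}=\mathcal{M}\setminus\big(F(\inte V_2)\cup F^{-1}(\inte V_0)\big).
\]

\item[(c)] The iterates $F^k$ of a compact subset of $\mathcal{W}$ tend to $\omega^\pm$ as $k\to\pm\infty$, so they leave every compact subset of $\mathcal{M}$. Thus $F$ acts freely and properly on $\mathcal{W}$, and the family of tubes is locally finite in $\mathcal{W}$.

\item[(d)] If $z\in E_p$ and $F^k(z)\in E_q$, then $k\geq1$. If $k\geq2$, then $F(z)\notin V_0$ and $F^{k-1}(z)\notin V_2$ by (i), so $F(z)\in N$. Hence, up to the action of $F$, the only intersections of tubes outside $\mathcal{O}$ are those of the two systems of exceptional curves of $X_{f_t}$.
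\end{itemize}

\subsection{An invariant vector field}\label{ss:field}
We shall construct a continuous $F$-invariant vector field $\xi$ on $\mathcal{M}$, with $\mathrm{d}t(\xi)=1$, which is tangent to the tubes and smooth on $\mathcal{W}$.

\medskip
\textbf{\textit{i.}} \emph{Two plane fields.} A \df{vertical field} is a field of tangent subspaces on $V$ of the form $\mathrm{d}x=\kappa\,\mathrm{d}y+\nu\,\mathrm{d}t$, where $\kappa$, $\nu$ are continuous complex functions bounded by $1/2$. We identify it with the pair $(\kappa,\nu)$. Vertical fields form a convex set, complete for the uniform norm.

Suppose that $z$ and $F(z)$ are in $V$, on a piece $(a,b)=(a_i,b_i)$. The pull-back at $z$ of the subspace $(\kappa',\nu')$ at $F(z)$ is given by
\[
\kappa=a_y+a_{x'}\frac{\kappa'b_y}{1-\kappa'b_{x'}},\qquad\nu=a_t+a_{x'}\frac{\kappa'b_t+\nu'}{1-\kappa'b_{x'}},
\]
where indices denote partial derivatives. By the bounds of Lemma \ref{family}, the map $(\kappa',\nu')\mapsto(\kappa,\nu)$ preserves the bidisc of radius $1/2$ and is $\frac12$-\textsc{Lipschitz} on it.

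By (iii) and a partition of unity, there is a smooth vertical field $\Pi_0$ which coincides with the tangent space along each graph $x=c_j(y,t)$. Let $\chi_0\colon\mathbb{C}\to[0,1]$ be smooth, equal to $1$ on the unit disc, with compact support in $\{|x'|<2\}$. For $z\in V$ put $\chi(z)=\chi_0(x')$ if $F(z)=(x',y',t)\in V$, and $\chi(z)=0$ otherwise. As $|y'|\leq1/10$ in the first case, $\chi$ is smooth. The operator
\[
\Pi\mapsto\chi\,F^*\Pi+(1-\chi)\,\Pi_0
\]
is a contraction of the space of vertical fields. Its fixed point $\Pi^s$ has the following properties:
\begin{itemize}
\item $\Pi^s(z)=(F^*\Pi^s)(z)$ if $z$ and $F(z)$ are in $N$;
\item $\Pi^s=\Pi_0$ over $\Exc f_t$, since $\Ind f_t^{-1}$ is outside $V$;
\item $\Pi^s$ is smooth near each point whose forward orbit leaves $V$, since near such a point it is computed from $\Pi_0$ in finitely many steps.
\end{itemize}
Exchanging the roles of $F$ and $F^{-1}$, and of $x$ and $y$, we get a field $\Pi^u$ with the symmetric properties. We write it $\mathrm{d}y=\kappa^u\,\mathrm{d}x+\nu^u\,\mathrm{d}t$.

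\medskip
\textbf{\textit{ii.}} \emph{The field on $\mathcal{O}$.} At each point of $N$ there is a unique vector $\xi_0\in\Pi^s\cap\Pi^u$ with $\mathrm{d}t(\xi_0)=1$, because the product of the two slopes has modulus at most $1/4$. By (a) and the invariance of $\Pi^s$ and $\Pi^u$, the field $\xi_0$ extends to a continuous $F$-invariant field on $\mathcal{O}$. It is smooth on $\mathcal{O}\cap\mathcal{W}$.

Let $z\in N$ satisfy $F^k(z)\in E_q$. Then $k\geq1$, and $F^{k-1}(z)$ lies over $\Exc f_t$, hence outside $V_2$. So $z,\ldots,F^{k-1}(z)$ all lie in $N$, and $\Pi^s(z)$ is the tangent space of $F^{-k}(E_q)$. The same argument applies to $\Pi^u$ and $E_p$. Thus $\xi_0$ is tangent to all the tubes.

\medskip
\textbf{\textit{iii.}} \emph{Gluing.} By (b), the set $Z=\mathcal{M}\setminus\mathcal{O}$ is contained in $\mathcal{W}$ and has compact image in $\mathcal{W}/\langle F\rangle$. By (d) and the choice of $\mathscr{U}$, near a point of $Z$ there is at most one tube, or there are two tubes whose order of contact $m$ does not depend on $t$. In the second case they have equations $Y=0$ and $Y=X^m$ in suitable local coordinates $(X,Y,t)$. In both cases there is a smooth local vector field, tangent to the tubes, on which $\mathrm{d}t=1$.

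A partition of unity on $\mathcal{W}/\langle F\rangle$ gives an invariant smooth field $\xi_1$ with the same properties on an invariant neighbourhood of $Z$. Let $\rho$ be an invariant smooth function, equal to $1$ near $Z$, whose support lies in this neighbourhood and is compact modulo $F$. By (c) this support is closed in $\mathcal{M}$. The field
\[
\xi=\rho\,\xi_1+(1-\rho)\,\xi_0
\]
has the required properties, and it coincides with $\xi_0$ near $\mathcal{M}\setminus\mathcal{W}$.

\medskip
The field $\xi$ is only continuous, but the dynamics gives the following.

\begin{lem}\label{unique}
Through each point of $\mathcal{M}$ there passes a unique germ of integral curve of $\xi$.
\end{lem}

\begin{proof}
Existence is \textsc{Peano}'s theorem, and uniqueness is clear on $\mathcal{W}$. Let $z\in M_{t_0}$ be outside $\mathcal{W}$. By symmetry we may assume that its orbit avoids $V_2$. By (b), after replacing $z$ by an iterate we have $F^k(z)\in N$ for all $k\geq-1$. By (ii), the coordinates $x$, $y$ of $F^k(z)$ are then bounded by $1/10$ for $k\geq0$.

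Let $\gamma$ be an integral curve with $\gamma(t_0)=z$. The $F^k\circ\gamma$ are integral curves too, and $\xi$ is bounded on $N$. So there is an interval around $t_0$, independent of $k\geq0$, on which $F^k\gamma(t)=(x_k(t),y_k(t),t)$ stays in $N$. By continuity the piece of the graph containing $(F^k\gamma(t),F^{k+1}\gamma(t))$ does not depend on $t$. Its index $i_k$ is thus determined by $z$, and
\begin{equation}\label{system}
x_k=a_{i_k}(x_{k+1},y_k,t),\qquad y_{k+1}=b_{i_k}(x_{k+1},y_k,t).
\end{equation}
The right-hand sides are $\frac15$-\textsc{Lipschitz} for the uniform norm on sequences with values in the bidisc of radius $2$.

If the orbit of $z$ also avoids $V_0$, it lies in $N$, and what precedes holds for all $k\in\mathbb{Z}$. The system \eqref{system} then has a unique solution for each $t$, which determines $\gamma$.

Otherwise the backward orbit of $z$ leaves $V$, and $\Pi^u$ is smooth near $z$. For given $(y_0,t)$, with $t$ complex, the system \eqref{system} for $k\geq0$ has a unique solution. It is obtained by iteration, hence is holomorphic in $(y_0,t)$, and it is $1$-\textsc{Lipschitz} in $y_0$. So $x_0(t)=X(y_0(t),t)$, where $X$ is a holomorphic function which does not depend on $\gamma$, and $|X_y|\leq1$. Since $\gamma$ is tangent to $\Pi^u$ near $z$, we get
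\[
(1-\kappa^uX_y)\,\frac{\mathrm{d}y_0}{\mathrm{d}t}=\kappa^uX_t+\nu^u,
\]
where $\kappa^u$ and $\nu^u$ are evaluated at $(X(y_0,t),y_0,t)$. As $|\kappa^uX_y|\leq1/2$, this is a smooth differential equation. It determines $y_0$, hence $\gamma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{C}]
A continuous vector field with unique integral curves has a continuous local flow (\cite[Chapter V, Theorem 2.1]{Ha}). The time of existence is bounded below on the compact set $\mathcal{K}$, hence on all of $\mathcal{M}$ by (b) and invariance. So all integral curves are defined over $[0,1]$, and the flow gives a homeomorphism $M_0\to M_1$ which commutes with $F$.

By \textsc{Peano}'s theorem applied inside each tube and by Lemma \ref{unique}, the flow preserves each tube. The homeomorphism therefore sends the fibres of the proper map $M_0\to\PP\setminus\{\omega_0^\pm\}$ onto those of $M_1\to\PP\setminus\{\omega_1^\pm\}$. It descends to a homeomorphism between these twice punctured planes, which extends to a homeomorphism $\Phi$ of their end compactification $\PP$. We have $\Phi f_0=f_1\Phi$ outside a finite set. Taking closures, $\Phi\times\Phi$ sends the graph of $f_0$ onto the graph of $f_1$.
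\end{proof}

\begin{cor}\label{negative}
Let $\mathscr{G}$ be a subset of an irreducible component of $\Biro_d$, $d\geq2$, which is residual or of full measure. Then $\mathscr{G}$ contains uncountably many topologically conjugate transformations, no two of which are conjugate by a holomorphic or anti-holomorphic automorphism, or by a birational transformation.
\end{cor}

\begin{proof}
Let $f\in U$. By Corollary \ref{finite}, the elements of $U$ which are birationally conjugate to $f$ or to its complex conjugate lie in finitely many orbits of $\mathrm{PGL}_3(\mathbb{C})$. These orbits have dimension at most $8$, whereas $\dim U\geq14$. Countably many of them cannot cover $\mathscr{G}\cap U$.
\end{proof}

Theorem \ref{C} concerns one open set in each component, and leaves the following question open.

\medskip
\noindent\textbf{\textit{Problem.}} Is there another non-empty open subset of $\Biro_2$ whose generic elements are topologically rigid?

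\end{document}
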